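\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newenvironment{poc}{\begin{proof}[Proof of claim]}{\end{proof}}

\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}

\title{The maximum total size of cross-union families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $n=sk+\ell$ with $1\le \ell\le k$. Non-empty families $\F_0,\dots,\F_s$ of $k$-subsets of $[n]$ are \emph{cross-union} if $[n]$ cannot be covered by taking one set from each. Cambie, Kim, Liu and Tran proved Frankl's conjecture that $\sum_i|\F_i|\le(s+1)\binom{n-1}{k}$, in the range $s\ge4\ell$. We determine the maximum of $\sum_i|\F_i|$ exactly, for every $s\ge2$ and every $\ell$, once $k$ exceeds an absolute constant. The answer differs from the one they suggested. For large $\ell$ it gives the exact threshold for $s$ in Frankl's conjecture, which is $(1+o(1))\ell/(2\ln\ell)$.
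\end{abstract}

\section{Introduction}

Many extensions of the Erd\H os--Ko--Rado theorem concern several families at once, and bound the product or the sum of their sizes. We study the sum, in the complementary language of unions. Families $\F_0,\dots,\F_s\subset\binom{[n]}k$ are \emph{cross-union} if $F_0\cup\dots\cup F_s\ne[n]$ whenever $F_i\in\F_i$ for all $i$. Throughout, these families are non-empty and
\[
n=sk+\ell,\qquad 1\le\ell\le k .
\]
The \emph{trivial} collection consists of $s+1$ copies of $\binom{[n]\setminus\{x\}}{k}$ for some point $x$.

The trivial collection maximizes the product of the sizes, by a theorem of Frankl and Tokushige~\cite{FT}; see Chang, Liu and Liu~\cite{CLL} for different uniformities. The sum behaves differently. Hilton and Milner~\cite{HM} solved the case $s=1$, where the optimum has $|\F_0|=1$. Gupta, Mogge, Piga and Sch\"ulke~\cite{GMPS} handled any number of families when the complements of the sets have size at most $(n+1)/3$, which is outside our range for $s\ge2$. Frankl~\cite{F21} conjectured that for each $\ell$ there is an $s_0$ such that
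\begin{equation}\label{eq:frankl}
|\F_0|+\dots+|\F_s|\le(s+1)\binom{n-1}k
\end{equation}
for all $s\ge s_0$ and all $k\ge\ell$. Let $s_0(\ell)$ be the least such value. The conjecture was proved by Cambie, Kim, Liu and Tran.

\begin{theorem}[\cite{CKLT}]\label{thm:CKLT}
If $s\ge4\ell$, then \eqref{eq:frankl} holds, with equality only for trivial collections.
\end{theorem}

They also showed that $s_0(\ell)=\Omega(\ell/\ln\ell)$, and posed two problems. The first is to determine $s_0(\ell)$, or at least its order of magnitude. The second asks whether, for all $s$ and $\ell<k$, the maximum sum is the larger of
\begin{equation}\label{eq:question}
(s+1)\binom{n-1}k\qquad\text{and}\qquad 1+s\binom nk-\sum_{i=0}^{k-\ell}\binom ki\binom{n-k}{k-i}.
\end{equation}
We know of no later progress on either. The second quantity comes from a construction that restricts only $\F_0$ and $\F_1$. It is better to share the restriction evenly, as in the extremal families for Kleitman's matching problem~\cite{Kl,FK}.

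\begin{example}\label{ex}
Let $T\subset[n]$ have size $m$, where $1\le m\le n-k$. Choose integers $a_1,\dots,a_s\ge0$ that sum to $m-1$ and differ by at most one, and put $a_0=0$. The families $\F_i=\{B\in\binom{[n]}k:|B\cap T|\le a_i\}$ cannot cover $T$, so they are cross-union. Let $M(m)$ be the sum of their sizes.
\end{example}

The case $m=1$ is the trivial collection. For $(n,k,s)=(20,7,2)$ we have $M(13)=151609$, while the numbers in \eqref{eq:question} are $151164$ and $141313$. So the second problem has a negative answer. Our main result gives the correct formula. Put
\[
M^*=\begin{cases}M(n-k-1)&\text{if }n-k\equiv2\pmod s,\\ M(n-k)&\text{otherwise.}\end{cases}
\]

\begin{theorem}\label{thm:main}
There is an absolute constant $k_0$ with the following property. Let $k\ge k_0$, $s\ge2$ and $n=sk+\ell$ with $1\le\ell\le k$. If $\F_0,\dots,\F_s\subset\binom{[n]}k$ are non-empty and cross-union, then
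\[
|\F_0|+\dots+|\F_s|\le\max\Big\{(s+1)\binom{n-1}k,\ M^*\Big\}.
\]
If the first term is the strictly larger one, then only trivial collections attain the bound.
\end{theorem}

The bound is always attained, by Example~\ref{ex}. Theorems~\ref{thm:CKLT} and~\ref{thm:main} together determine the maximum for all but finitely many triples $(n,k,s)$ with $s\ge2$. They also settle the first problem for large $\ell$.

\begin{corollary}\label{cor}
Let $\ell$ be sufficiently large and $s\ge2$. Then \eqref{eq:frankl} holds for every $k\ge\ell$ if and only if
\begin{equation}\label{eq:cond}
s\binom{n_1-k_1}{k_1}\ge1+\frac{s-1}{n_1}\binom{n_1}{k_1},\qquad\text{where }k_1=\ell+s-1,\quad n_1=sk_1+\ell.
\end{equation}
Consequently
\[
s_0(\ell)=\frac{\ell}{2\ln\ell-\ln\ln\ell-\ln(2e)+o(1)} .
\]
\end{corollary}

The proof of Theorem~\ref{thm:main} has three steps. First, in a non-trivial optimum the smallest family is negligible. This step starts from the shadow argument of~\cite{CKLT}. Second, the other $s$ families cannot cover the complement of a member of the smallest one, and a new covering inequality (Lemma~\ref{lem:cover}) then gives the maximum up to a small error. Third, a stability argument based on Filmus's theorem for slices~\cite{Fi} removes the error. That theorem was used earlier for Erd\H os--Ko--Rado stability by Das and Tran~\cite{DT}.

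\section{Preliminaries}

All densities, expectations and inner products on a layer $\binom Sb$ refer to the uniform measure. A \emph{down-set} is a family, possibly empty, that is closed under taking subsets. A family is \emph{shifted} if it is closed under replacing an element of a member by a smaller element outside that member. We use the following known results.

\begin{theorem}[Frankl~\cite{F87}; see \cite{CKLT}]\label{thm:rwise}
Let $s\ge2$ and $k<n\le(s+1)k$. If no $s+1$ members of $\F\subset\binom{[n]}k$ cover $[n]$, then $|\F|\le\binom{n-1}k$, with equality only if $\F=\binom{[n]\setminus\{x\}}k$ for some $x$.
\end{theorem}

\begin{lemma}[\cite{F21,CKLT}]\label{lem:nested}
Let $s\ge2$.
\begin{itemize}
\item[\rm(i)] Any non-empty cross-union families can be replaced by non-empty, shifted, cross-union families $\F_0\subset\dots\subset\F_s$ of the same total size. If the original sizes are not all equal, the new families are not all equal.
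\item[\rm(ii)] If $n=(s+1)k$ and $\emptyset\ne\F_0\subset\dots\subset\F_s$ are cross-union and not all equal, then $\sum_i|\F_i|<s\binom nk=(s+1)\binom{n-1}k$.
\end{itemize}
\end{lemma}

\begin{theorem}[Lov\'asz~\cite{Lo}]\label{thm:lovasz}
If a family of $k$-sets has size $\binom xk$ with $x\ge k$ real, then for $1\le\ell\le k$ its members have at least $\binom x\ell$ distinct $\ell$-subsets.
\end{theorem}

\begin{theorem}[Filmus~{\cite[Theorem 3.1]{Fi}}]\label{thm:fkn}
Let $2\le b\le m/2$, and let $f\colon\binom{[m]}b\to\{0,1\}$ be within squared $L^2$-distance $\eta$ of an affine function. Then there is a set $X$ with $|X|\le\max\{1,O(\sqrt\eta\,m/b)\}$ such that $f$ or $1-f$ is within squared distance $O(\eta)$ of the indicator of $\{B:B\cap X\ne\emptyset\}$. The implied constants are absolute.
\end{theorem}

\subsection{Combinatorial lemmas}

Let $|S|=m$ and $b\le m/2$. The space of functions on $\binom Sb$ is the orthogonal sum of subspaces of \emph{degrees} $j=0,\dots,b$. The subspace of degree $j$ is spanned by the functions
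\[
\chi(B)=\prod_{i=1}^j(1_{x_i\in B}-1_{y_i\in B}),\qquad x_1,y_1,\dots,x_j,y_j\in S\text{ distinct},
\]
and degrees $0$ and $1$ together make up the affine functions (see~\cite{Fi2}). For a function $h$ on $\binom S{b'}$, let $Kh(B)$ be the mean of $h$ over the $b'$-subsets of $S\setminus B$. We write $(x)_j$ for the falling factorial. Part (i) below is standard.

\begin{lemma}\label{lem:K}
Let $1\le b,b'\le m/2$, let $f$ and $h$ be functions on $\binom Sb$ and $\binom S{b'}$, and put $\rho=\sqrt{bb'/((m-b)(m-b'))}$.
\begin{itemize}
\item[\rm(i)] We have $|\langle f,Kh\rangle-\E f\,\E h|\le\rho\sqrt{\Var f\Var h}$. If $b=b'$, then $K$ acts on degree $j$ as the scalar $(-1)^j(b)_j/(m-b)_j$.
\item[\rm(ii)] Suppose $b,b'\le0.4m$ and $b'\le1.2b$. If $B$ is a random $b$-set and $B^-$ is a random $(b-1)$-subset of $B$, then
\[
\big|\E\big[f(B)\big(Kh(B)-Kh(B^-)\big)\big]\big|\le\frac5m\sqrt{\Var f\Var h}.
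\]
\end{itemize}
\end{lemma}

\begin{proof}
By symmetry, $K\chi(B)=0$ unless $B$ contains exactly one point of each pair $x_i,y_i$. It follows that $K\chi=(-1)^j\frac{(b')_j}{(m-b)_j}\chi$ on $b$-sets. The adjoint of $K$ is the same operator with $b$ and $b'$ exchanged. So $K$ preserves degree, and on degree $j$ it multiplies norms by at most $\rho^j$. This gives (i).

For (ii), note that $\E[\chi(B^-)\mid B]=(1-j/b)\chi(B)$. Also, replacing $b$ by $b-1$ multiplies the coefficient above by $1-j/(m-b+1)$. So for $h$ of degree $j$,
\[
\E[Kh(B)-Kh(B^-)\mid B]=\tau_jKh(B),\qquad 0\le\tau_j\le\frac{jm}{b(m-b)} .
\]
Since $\rho\le2/3$, we have $j\rho^{j-1}\le4/3$. Hence $\tau_j\rho^j\le\frac43\cdot\frac{\sqrt{1.2}}{0.36m}<\frac5m$. As $\tau_0=0$, the result follows.
\end{proof}

The next lemma is our main tool. Read $h_i$ as the expected number of random points that $\D_i$ can absorb, truncated to a window $[L_i,U_i]$. The lemma says that these capacities sum to at most $|S|-1$, up to penalties that vanish for families of the form $\{B:|B|\le a_i\}$. Taking sets greedily from a random order is reminiscent of Pluh\'ar's colouring argument~\cite{Pl}.

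\begin{lemma}\label{lem:cover}
Let $d\ge2$, and let $\D_1,\dots,\D_d\subset2^S$ be down-sets such that $S$ cannot be covered by one member of each. Let $a>0$, and let $L_i<U_i$ be integers in $[0.95a,1.05a]$ with a common difference $U_i-L_i=W$ and with
\begin{equation}\label{eq:room}
|S|-1\ge U_1+\dots+U_d-W .
\end{equation}
Let $\omega_i(b)\in(0,1]$, for $L_i<b\le U_i$, satisfy $\sum_b1/\omega_i(b)\le a/11$. Write $u_i(b)$ for the density of $\binom Sb\setminus\D_i$, and put
\[
h_i=L_i+\sum_{L_i<b\le U_i}(1-u_i(b)),\qquad
P_i=\sum_{L_i<b\le U_i}\omega_i(b)\min\{u_i(b),1-u_i(b)\}.
\]
Then $\sum_i(h_i-P_i)\le|S|-1$.
\end{lemma}

\begin{proof}
Order $S$ at random, let $B_b$ consist of the first $b$ points, and put
\[
g=L_1+|\{b\in(L_1,U_1]:B_b\in\D_1\}| .
\]
Then $\E g=h_1$, and either $g=L_1$ or $B_g\in\D_1$.

We use induction on $d$. If $d=2$, define $g'$ in the same way from $\D_2$ and the reversed order. If $g>L_1$ and $g'>L_2$, then $g+g'\le|S|-1$, since the two segments do not cover $S$. Otherwise the same bound follows from \eqref{eq:room}. Now take expectations.

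Let $d\ge3$, and relabel so that $P_1$ is the largest penalty. For each $i$ and $b$, call the smaller of $\binom Sb\cap\D_i$ and $\binom Sb\setminus\D_i$ the \emph{minority}, and let $e_i(b)$ be its density. For $|B|\le U_1$, let $G(B)$ be the expression
\[
\sum_{i\ge2}\Big(h_i-\sum_b\omega_i(b)e_i(b)\Big)
\]
with all densities recomputed inside $S\setminus B$, the minorities being kept fixed. Then $G$ is a constant plus a linear combination of the functions $K1_{\D_i\cap\binom S{b'}}$ with $i\ge2$ and $L_i<b'\le U_i$. The coefficients have modulus at most $2$. On each layer, the mean of $G$ is $\sum_{i\ge2}(h_i-P_i)$.

We always have
\begin{equation}\label{eq:pointwise}
g+G(B_g)\le|S|-1 .
\end{equation}
Indeed, if $g=L_1$, this follows from $G\le\sum_{i\ge2}U_i$ and \eqref{eq:room}. Otherwise $B_g\in\D_1$, and we apply the induction hypothesis to $S\setminus B_g$, which satisfies \eqref{eq:room} because $g\le U_1$.

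Next,
\[
G(B_g)=G(B_{L_1})+\sum_{L_1<b\le U_1}1_{B_b\in\D_1}\big(G(B_b)-G(B_{b-1})\big).
\]
By \eqref{eq:room} we have $|S|\ge0.95da$, so Lemma~\ref{lem:K}(ii) applies to every term. By Cauchy--Schwarz, $\sum_b\sqrt{e_i(b)}\le\sqrt{aP_i/11}$. So the expectation of the last sum has modulus at most
\[
\frac{10}{|S|}\sum_{i\ge2}\sum_{b,b'}\sqrt{e_1(b)e_i(b')}\le\frac{10(d-1)}{0.95da}\cdot\frac{aP_1}{11}\le P_1 .
\]
Taking expectations in \eqref{eq:pointwise} completes the induction.
\end{proof}

\subsection{Technical lemmas}

We fix the following notation:
\[
N=\binom nk,\qquad c=k-\ell,\qquad\eps=\frac cn,\qquad t=n-k,\qquad t-1=sa+r\quad(0\le r<s).
\]
Put $q=k-a-1=\lfloor c/s\rfloor$. Let $Y$ be the number of points that a random $k$-set shares with a fixed one, and let $w_b=\PP(Y=k-b)=\binom tb\binom kb/N$. Define
\[
\Delta=(s-r)w_{a+1}+s\sum_{b\ge a+2}w_b,\qquad
\Delta^*=\begin{cases}\Delta-\frac{s-2}{t}w_{a+1}&\text{if }r=1,\\ \Delta&\text{otherwise.}\end{cases}
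\]
Counting the sets missing from the families in Example~\ref{ex} gives
\begin{equation}\label{eq:values}
M(1)=(s-\eps)N,\qquad M^*=(s-\Delta^*)N+\begin{cases}k+1&\text{if }r=1,\\1&\text{otherwise.}\end{cases}
\end{equation}
For $r=1$, note that deleting a point $x$ from a $t$-set $T$ admits the sets $B$ with $|B\cap T|=a+1$ and $x\in B$, and that $s(a+1)/t=1+(s-2)/t$.

We have $\PP(Y\le q)\le\Delta\le s\PP(Y\le q)$. For $s\ge2$ we also have $\Var Y=\Theta(k/s)$ and
\begin{equation}\label{eq:hyp}
\frac{\ell}{2s}\le\E Y-\frac cs=\frac{\ell(n-k)}{sn}\le\frac\ell s,\qquad
\frac{\PP(Y=j+1)}{\PP(Y=j)}=\frac{(k-j)^2}{(j+1)(n-2k+j+1)} .
\end{equation}
A hypergeometric variable is distributed as a sum of independent Bernoulli variables (see~\cite{Pi}). Thus $Y$ is unimodal, has its mode within $1$ of its mean, and satisfies the Chernoff bound. It is asymptotically normal when $k/s\to\infty$.

\begin{lemma}\label{lem:ratio}
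Let $s\ge3$ and $\kappa=\ell/(6k)$. Then $w_b\ge(1+\kappa)w_{b+1}$ for all $b\ge a+1-\ell/(2s)$.
\end{lemma}

\begin{proof}
We may assume that $y=k-b\ge1$. As $y\le(k-\ell/2)/s$, we have $yn\le(k-\ell/2)(k+\ell/3)\le k^2-k\ell/6$. By \eqref{eq:hyp},
\[
\frac{w_b}{w_{b+1}}\ge\frac{(k-y)^2}{y(n-2k+y)}=1+\frac{k^2-yn}{y(n-2k+y)}\ge1+\frac{k\ell/6}{k^2}.\qedhere
\]
\end{proof}

\section{Proof of the main theorem}

Take a collection of maximum total size. If its families are all equal, then it is trivial by Theorem~\ref{thm:rwise}. So it suffices to show that otherwise its total size is at most $M^*$.

If the families are not all equal but have the same size, then this size is at least $\binom{n-1}k>N/2$. In that case we replace two distinct families by their union and their non-empty intersection, which keeps the cross-union property. By Lemma~\ref{lem:nested}, we may now assume that $\F_0\subset\dots\subset\F_s$ are shifted and not all equal, and that $\ell<k$.

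Moreover, $|\F_0|<\binom{n-1}k$. Otherwise $\F_0=\binom{[n-1]}k$ by Theorem~\ref{thm:rwise}. Then no family could have a member containing $n$, and all the families would be equal.

Put $\mu=|\F_0|/N$ and $D=\sum_{i\ge1}(1-|\F_i|/N)$. The total size is $(s-D+\mu)N$, so maximality and \eqref{eq:values} give
\begin{equation}\label{eq:opt}
D-\mu\le\min\{\eps,\Delta^*\}.
\end{equation}
If the theorem fails, there is a sequence of such collections with $k\to\infty$ and total size greater than $M^*$. All asymptotic notation in this section refers to this sequence, and we pass to subsequences freely. The parameters $s$ and $\ell$ may vary along it.

\subsection{The smallest family}

\begin{proposition}\label{prop:small}
We have $\mu\le e^{-k^{0.05}}D$.
\end{proposition}

\begin{proof}
Let $\cS$ be the family of $\ell$-subsets of members of $\F_0$, and let $\sigma$ be its density. Let $F(B)$ count the $i\ge1$ with $B\notin\F_i$, so that $\E F=D$ and $\E F^2\le sD$. For $S\in\cS$, split $[n]\setminus S$ at random into $k$-sets $B_1,\dots,B_s$. Some $B_i$ lies outside $\F_i$, so $KF(S)\ge1$. Hence
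\[
D\ge\sigma\qquad\text{and}\qquad D\ge\pi:=\binom{n-\ell}k\Big/N\ge(1-1/s)^\ell .
\]

Put $\xi=\ell/k$, and write $|\F_0|=\binom xk=y\binom{n-1}k$, where $0<y<1$. The ratios $\frac{x-i}{n-i}$ and $\frac{x-i}{n-1-i}$ decrease with $i$. So Theorem~\ref{thm:lovasz} gives $\sigma\ge\mu^\xi$ and $\sigma\ge\frac{sk}ny^\xi$. Combining the second bound with $\sigma\le D\le\mu+\eps$, we get $s(y^\xi-y)\le(1-\xi)(1-y)$. On the other hand,
\[
y^\xi-y\ge(1-\xi)y\ln\frac1y\ge(1-\xi)y\,\frac{2(1-y)}{1+y}.
\]
So $y\le1/(2s-1)$. Since $\mu\le\frac s{s+1}y$ and $\eps<1/s$, we obtain $sD\le5/3$ and $D\le3/4$. Now $\mu\le D^{k/\ell}\le(3/4)^{1/k}D$, and \eqref{eq:opt} yields
\begin{equation}\label{eq:crude}
D\le5k\Delta\le5ks\,\PP(Y\le q).
\end{equation}

Choose $S\in\cS$ at random, and then a random $k$-set disjoint from $S$. Let $\varphi$ be the density function of this $k$-set with respect to the uniform measure. Then $\E\varphi=1$ and $\langle\varphi,F\rangle\ge1$. Applying Cauchy--Schwarz to $\varphi-1$ and to $\varphi$ gives
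\[
\|\varphi\|^2\ge1+\frac{(1-D)^2}{sD}\qquad\text{and}\qquad\|\varphi\|^2\ge\frac1{sD}.
\]
A random $k$-set avoids $S\cup S'$ with probability at most $\pi(1-1/s)^{|S'\setminus S|}$. So for independent random $S,S'\in\cS$,
\begin{equation}\label{eq:second}
\|\varphi\|^2\le\pi^{-1}\E(1-1/s)^{|S'\setminus S|}\le\E(1-1/s)^{-|S\cap S'|}.
\end{equation}

\textbf{Case 1: $s\ge k^{2/3}$.} Here $\|\varphi\|^2\ge1.5$. Pairs with $|S\cap S'|<s/4$ contribute at most $1.3$ to the last expectation in \eqref{eq:second}. For $i\ge s/4$, the $\ell$-sets that meet a fixed $S$ in $i$ points have density at most $(ek/(si))^i\le8^{-i}$. Thus $0.2\le\sigma^{-1}\sum_{i\ge s/4}4^{-i}$, and $\mu\le\sigma=O(4^{-s/4})$. As $D\ge\pi\ge e^{-2k^{1/3}}$, we are done.

\textbf{Case 2: $s<k^{2/3}$ and $c\ge k^{0.9}$.} We use $\mu/D\le D^{c/\ell}$. If $\ell\le k^{0.9}$, then $D\le3/4$ suffices. Otherwise \eqref{eq:hyp}, \eqref{eq:crude} and the Chernoff bound give
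\[
D\le5ks\,e^{-\ell^2/(8sk)}\le e^{-\ell^2/(9sk)}.
\]
So $\mu/D\le e^{-c\ell/(9sk)}\le e^{-k^{0.2}}$.

\textbf{Case 3: $s<k^{2/3}$ and $c<k^{0.9}$.} The ratio in \eqref{eq:hyp} is at most $2k$, and $\PP(Y=0)\le\pi$. So \eqref{eq:crude} gives $D\le5ks(2k)^{q+1}\pi$. Since $q\le k^{0.9}/s$, it follows that $\pi/(sD)\ge2\eta$, where $\eta=e^{-k^{0.91}/s}$. By \eqref{eq:second}, with probability at least $\eta$ we have $(1-1/s)^{|S'\setminus S|}\ge\eta$, and hence $|S'\setminus S|\le k^{0.91}$. Therefore $|\cS|\le\eta^{-1}(n+1)^{2k^{0.91}}=e^{o(k)}$. Finally,
\[
\frac\mu D\le\frac\sigma\pi=\frac{|\cS|}{\binom{n-k}\ell}\le e^{o(k)}2^{-\ell}.\qedhere
\]
\end{proof}

Together with \eqref{eq:opt}, this gives
\begin{equation}\label{eq:D}
D\le(1+o(1))\eps\qquad\text{and}\qquad D-\Delta^*\le2e^{-k^{0.05}}\Delta .
\end{equation}

\subsection{The other families}

Fix $A\in\F_0$, and let $T=[n]\setminus A$. For $1\le i\le s$, let $\D_i\subset2^T$ be the down-set generated by the traces $B\cap T$ with $B\in\F_i$. These down-sets cannot cover $T$. Let $u_i(b)$ be the density of $\binom Tb\setminus\D_i$; it is non-decreasing in $b$. Put
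\[
\A_i=\D_i\cap\binom T{a+1},\qquad\alpha_i=1-u_i(a+1),\qquad D_A=\sum_i\sum_bw_bu_i(b).
\]
Then $(D-D_A)N$ counts the pairs $(i,B)$ with $B\notin\F_i$ and $B\cap T\in\D_i$. In particular, $D_A\le D$. Call $y\in T$ \emph{free} if every $\A_i$ contains all but a proportion $k^{-4}$ of the $(a+1)$-subsets of $T$ through $y$.

\begin{proposition}\label{prop:main}
We have $\Delta^*\le D_A\le D\le\Delta^*+k^{-10}w_a$ and $\sum_iu_i(a)\le k^{-7}$. There is no free point if $r\ne1$, and there is at most one if $r=1$.
\end{proposition}

\begin{proof}[Proof for $s=2$]
Here $t=k+\ell$ and $\Delta^*=\Delta$. Taking complements in $T$ gives $u_1(b)+u_2(t-b)\ge1$ for all $b$. For $b<t/2$, the number $b$ lies strictly between $b-\ell$ and $k-(b-\ell)$. So $\binom kb\ge(1+\frac1k)\binom k{t-b}$, that is, $w_b\ge(1+\frac1k)w_{t-b}$. Pairing the layers $b$ and $t-b$, we obtain
\[
D_A\ge\Delta+\frac{w_a}{2k}\big(u_1(a)+u_2(a)\big).
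\]
Also $w_b\le w_{a+1}\le2w_a$ for $b\ge a+1$, so $\Delta\le4kw_a$. The stated inequalities now follow from \eqref{eq:D}.

If $r=0$, then $\alpha_1\le u_2(a)\le k^{-7}$, so no point is free. If $r=1$, then $\alpha_1+\alpha_2\le1$, whereas two free points would give $\alpha_1,\alpha_2\ge3/4-o(1)$.
\end{proof}

\begin{proof}[Proof for $s\ge3$]
We first locate the parameters.

\begin{claim}\label{cl:range}
We have $k/s\to\infty$ and $\ell=\Omega(\sqrt{sk})$. In particular, $s+\ln k=o(\ell)$.
\end{claim}

\begin{poc}
As $t\le s(a+1)$, a random cover of $T$ by $s$ sets of size $a+1$ shows that $\sum_iu_i(a+1)\ge1$. By monotonicity and \eqref{eq:D},
\[
\PP(Y\le q)\le D_A\le(1+o(1))/s .
\]
Since $\PP(Y=0)\ge(1-\frac1{s-1})^k$, the ratio $k/s$ is not bounded along any subsequence. So $Y$ is asymptotically normal, and $\PP(Y\le q)\le1/3+o(1)$ forces $\E Y-q=\Omega(\sqrt{k/s})$. Now use \eqref{eq:hyp}.
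\end{poc}

Let $b^*$ maximize $w_b$, and let $\kappa=\ell/(6k)$. For a small constant $\delta\in(0,0.001]$, put
\[
\omega_{a+1}=\frac{24}a,\qquad\omega_b=\delta\min\{\kappa|b-a-1|,1\}\quad(b\ne a+1).
\]
Claim~\ref{cl:range} gives $\kappa\lfloor\ell/(2s)\rfloor=\Omega(1)$. So by Lemma~\ref{lem:ratio} and unimodality, we can choose $\delta$ such that
\begin{equation}\label{eq:slack}
w_b\ge(1+3\omega_b)w_{a+1}\quad(b^*\le b\le a),\qquad w_b\le(1-3\omega_b)w_{a+1}\quad(b\ge a+2).
\end{equation}
Define
\[
J=\Big\lceil\frac{\sum_{b\ge a+2}w_b}{(1-3\delta)w_{a+1}}\Big\rceil,\qquad U=a+1+J,\qquad W=s(J+1),\qquad L=U-W .
\]
Lemma~\ref{lem:ratio} gives $\sum_{b\ge a+2}w_b\le w_{a+1}/\kappa$. Hence $W=O(sk/\ell)=o(k)$, and
\[
\sum_{L<b\le U}\frac1{\omega_b}\le\frac a{24}+O\Big(W+\frac{\ln k}\kappa\Big)\le\frac a{11}.
\]
Also $t-1\ge sa=sU-W$. So this window and these weights can be used in Lemma~\ref{lem:cover}. The same tail bound and \eqref{eq:D} give
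\begin{equation}\label{eq:tiny}
D-\Delta^*\le k^{-10}w_{a+1}\le k^{-10}w_a .
\end{equation}

Put $e_i(b)=u_i(b)$ for $b\le a$, and $e_i(b)=1-u_i(b)$ for $b\ge a+2$. Define
\[
Q_i=\sum_{L<b\le a}(1+\omega_b)e_i(b)-\sum_{a+2\le b\le U}(1-\omega_b)e_i(b),\qquad Q=\sum_iQ_i .
\]
With $b$ running over $(L,U]\setminus\{a+1\}$, define also
\[
R=\sum_{i,b}\omega_be_i(b),\qquad\theta=\sum_{i,b}e_i(b),\qquad V=\sum_i\min\{\alpha_i,1-\alpha_i\}.
\]
Then $|Q|\le2\theta$ and $\theta=O(kR/\ell)$.

We shall often distribute a small set $X\subset T$ among the families, as $X=Z_1\cup\dots\cup Z_s$ with disjoint parts of size at most $2$. A superscript $Z$ means that a density is computed among the sets $B$ with $B\cap X=Z$. The down-sets $\{B\subset T\setminus X:B\cup Z_i\in\D_i\}$ cannot cover $T\setminus X$. Lemma~\ref{lem:cover}, with the $i$th window and its weights shifted down by $|Z_i|$, gives
\begin{equation}\label{eq:B}
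\sum_i\alpha_i^{Z_i}\le r+\sum_iQ_i^{Z_i}+\frac{24}a\sum_i\min\{\alpha_i^{Z_i},1-\alpha_i^{Z_i}\}.
\end{equation}
For $X=\emptyset$ this reads
\begin{equation}\label{eq:B0}
\sum_i\alpha_i\le r+Q+24V/a .
\end{equation}

\begin{claim}\label{cl:compare}
We have $D_A\ge\Delta+w_{a+1}\big(r-\sum_i\alpha_i+Q+2R\big)$.
\end{claim}

\begin{poc}
Put $\beta=\min\{1,1.01\eps/\Delta\}$. We first check that $\beta sw_{a+1}=o(1)$. For bounded $s$ this follows from asymptotic normality, so let $s\to\infty$. If $q=0$, then $\Delta=(c+1)w_{a+1}$, so $\beta sw_{a+1}=O(s/n)$. If $q\ge1$, then $\Delta\ge sw_{a+2}$, and $w_{a+1}/w_{a+2}=O(k/c)$ by \eqref{eq:hyp}. So $\beta sw_{a+1}=O(1/s)$.

Next we show that for every non-decreasing $u$ with values in $[0,1]$,
\begin{multline}\label{eq:dom}
\sum_bw_bu(b)\ge\beta\Big[\sum_{b\ge a+2}w_b+w_{a+1}\Big(u(a+1)+\sum_{L<b\le a}(1+3\omega_b)u(b)\\
-\sum_{a+2\le b\le U}(1-3\omega_b)(1-u(b))\Big)\Big].
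\end{multline}
Both sides are affine in $u$, so we may take $u(b)=1_{b>g}$. If $g>U$, the bracket is at most $0$ by the choice of $J$. If $b^*\le g\le U$, the left side is at least the bracket by \eqref{eq:slack}. If $g<b^*$, the left side is at least $1/2-o(1)$, while the right side is at most
\[
\beta\Big[\frac\Delta s+(1+3\delta)Ww_{a+1}\Big]\le\beta\Delta\Big(\frac13+1.01\Big)+3\beta sw_{a+1}\le0.46+o(1).
\]
Here we used $\beta\Delta\le1.01\eps\le1.01/3$. This proves \eqref{eq:dom}.

Summing \eqref{eq:dom} over $u=u_1,\dots,u_s$ gives the claim with an extra factor $\beta$ on the right. By \eqref{eq:B0} and the bound $w_{a+1}V\le D$, it follows that $\beta\Delta\le(1+24/a)D\le(1+o(1))\eps$. So $\beta=1$.
\end{poc}

Put $\zeta=(D_A-\Delta)/w_{a+1}$. By \eqref{eq:tiny}, \eqref{eq:B0} and Claim~\ref{cl:compare},
\[
2R-24V/a\le\zeta\le k^{-10}.
\]
Suppose that $V\le k^2\zeta$. Then $D_A\ge\Delta$, $V\le k^{-8}$ and $\theta=O(k^{-8})$. By \eqref{eq:B0} we have $\sum_i\alpha_i\le s-1+o(1)$, so some $\alpha_i$ is at most $k^{-8}$. Hence no point is free, and the proposition holds.

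So assume that $V>k^2\zeta$. Then $V>0$ and $R=O(V/k)$. Using \eqref{eq:B0} and Claim~\ref{cl:compare} once more,
\begin{equation}\label{eq:tight}
\theta=O(V/\ell)\qquad\text{and}\qquad\sum_i\alpha_i=r+O(V/\ell).
\end{equation}
Let $\nu=\max_i\alpha_i(1-\alpha_i)$. Nestedness is not needed in the rest of this proof, so we may assume that the maximum is attained at $i=1$. Since $V\le2s\nu$, we have $V/\ell=o(\nu)$.

\begin{claim}\label{cl:junta}
There is a set $X\subset T$ of size $j$, where $j=1$ or $2\le j=o(s)$, with the following properties. The indicator $h$ of $\{B\in\binom T{a+1}:B\cap X\ne\emptyset\}$ satisfies $\Var h=(1+o(1))\nu$, and $V=O(j)$. Moreover, averaged over $i$, one of the following holds.
\begin{itemize}
\item[$(+)$] $\A_i$ has density $1-o(1)$ on $\{h=1\}$ and density $o(1)$ on $\{h=0\}$.
\item[$(-)$] $\A_i$ has density $o(1)$ on $\{h=1\}$ and density $1-o(1)$ on $\{h=0\}$.
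\end{itemize}
\end{claim}

\begin{poc}
For $B\in\A_1$, the down-sets $\D_2,\dots,\D_s$ cannot cover $T\setminus B$. By Lemma~\ref{lem:cover},
\[
\sum_{i\ge2}K1_{\A_i}(B)\le r-1+\eta(B),
\]
where $\eta(B)\ge0$ is the sum over $i\ge2$ of $2\sum_be_i(b)+\frac{24}a\min\{\alpha_i,1-\alpha_i\}$, computed inside $T\setminus B$. The mean of $\eta$ over all $(a+1)$-sets is at most $2\theta+24V/a=o(\nu)$.

Put $f_i=1_{\A_i}-\alpha_i$, and let $\bar f$ be the mean of $f_2,\dots,f_s$, so that $\|\bar f\|^2\le\nu=\|f_1\|^2$. Summing over $B\in\A_1$ and using \eqref{eq:tight}, we get
\[
\langle f_1,(s-1)K\bar f\rangle\le\alpha_1\Big(r-1-\sum_{i\ge2}\alpha_i\Big)+o(\nu)=-(1-o(1))\nu .
\]
By Lemma~\ref{lem:K}(i), the self-adjoint operator $(s-1)K$ acts as $-1+o(1)$ on degree $1$, and has norm at most $1/2+o(1)$ on higher degrees. So the part of $f_1$ of degree at least $2$ has squared norm $o(\nu)$, and $\langle f_1,\bar f\rangle\ge(1-o(1))\nu$.

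Theorem~\ref{thm:fkn} now gives a set $X$ of size $j\le\max\{1,o(s)\}$ with $\|f_1\mp(h-\E h)\|^2=o(\nu)$. Hence $\Var h=(1+o(1))\nu$. In particular $j\ge1$, and $\E h=(1+o(1))j/s$, so $V\le2s\nu=O(j)$. Finally, the covariance of $h$ and $\frac1s\sum_i1_{\A_i}$ is $\pm(1-o(1))\Var h$. This says that the two average densities in the claim differ by $\pm(1-o(1))$.
\end{poc}

For $|Z|\le2$ and $L<b\le U$, a random $b$-subset of $T$ has trace $Z$ on $X$ with probability $\Theta(s^{-|Z|})$. Suppose that $X$ is distributed at random, with $\PP(Z_i=Z)=O(\lambda s^{-|Z|})$ for all $i$ and $Z$. Then \eqref{eq:B} and \eqref{eq:tight} give
\begin{equation}\label{eq:random}
\sum_i\alpha_i^{Z_i}\le\sum_i\alpha_i+\eta,\qquad\text{where }\eta\ge0\text{ and }\E\eta=O(\lambda j/\ell).
\end{equation}

\begin{claim}
We have $j=1$.
\end{claim}

\begin{poc}
Suppose that $2\le j=o(s)$. Let $p_m$ be the probability that a random $(a+1)$-subset of $T$ meets $X$ in exactly $m$ points. Let $\bar\alpha_m$ be the density of $\A_i$ among such sets, averaged over $i$.

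In case $(+)$, give the points of $X$ to distinct random families, so that $\lambda=1$. We have $\sum_mmp_m=j/s+O(j/(sk))$ and $\sum_{m\ge3}mp_m=o(p_2)$. Also $\bar\alpha_1=1-o(1)$ and $\bar\alpha_0=o(1)$. Therefore
\begin{align*}
\E\sum_i\alpha_i^{Z_i}-\sum_i\alpha_i&\ge(j-sp_1)\bar\alpha_1+(s-j-sp_0)\bar\alpha_0-s\sum_{m\ge2}p_m\\
&=sp_2\big(2\bar\alpha_1-\bar\alpha_0-1-o(1)\big)-O(j/k).
\end{align*}
As $sp_2=(1+o(1))\binom j2/s$, this is $\Omega(j/s)$. That contradicts \eqref{eq:random}, since $s=o(\ell)$.

In case $(-)$, split $X$ at random into $\lceil j/2\rceil$ parts of size at most $2$, and give them to distinct random families. We may take $\lambda=s/j$, so $\E\eta=o(1)$. But
\[
\E\sum_i\alpha_i^{Z_i}-\sum_i\alpha_i\ge(s-\lceil j/2\rceil)\bar\alpha_0-sp_0\bar\alpha_0-o(j)=\lfloor j/2\rfloor-o(j),
\]
which is again a contradiction.
\end{poc}

So $X=\{x\}$. Let $\M$ be the family of $(a+1)$-subsets of $T$ that contain $x$ in case $(+)$, and of those that avoid $x$ in case $(-)$. Let $\phi_i$ be the density of $\A_i$ in the complement of $\M$, and let $\psi_i$ be the density of $\M\setminus\A_i$ in $\M$.

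\begin{claim}\label{cl:uniform}
Uniformly in $i$, the following holds. In case $(+)$ we have $r=1$, $\phi_i=o(1/s)$ and $\psi_i=o(1)$. In case $(-)$ we have $r=s-1$, $\phi_i=o(1)$ and $\psi_i=o(1/s)$.
\end{claim}

\begin{poc}
Put $I_i=\alpha_i^{\{x\}}-\alpha_i^\emptyset$. The mean $\bar I$ of these numbers is $\pm1+o(1)$, and $\sum_i\alpha_i=\sum_i\alpha_i^\emptyset+\bar I+O(1/k)$. Apply \eqref{eq:random} with $x$ given to a random family. It shows that the positive parts of the numbers $I_i-\bar I$ sum to $O(s/\ell)=o(1)$. The negative parts have the same sum, so $I_i=\bar I+o(1)$ for every $i$.

In case $(+)$, this gives $\phi_i,\psi_i=o(1)$ and $\alpha_i=\phi_i+(1+o(1))/s\le1/3+o(1)$. Since $\alpha_i(1-\alpha_i)\le\nu=(1+o(1))\frac1s(1-\frac1s)$, we conclude that $\phi_i=o(1/s)$. So $\sum_i\alpha_i=1+o(1)$, and $r=1$ by \eqref{eq:tight}. Case $(-)$ follows in the same way with $1-\alpha_i$ in place of $\alpha_i$.
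\end{poc}

Let $\gamma^+$ and $\gamma^-$ be the sums over $i$ of the densities of $\A_i\setminus\M$ and of $\M\setminus\A_i$ in $\binom T{a+1}$. Put $\gamma=\gamma^++\gamma^-$ and $\zeta^*=(D_A-\Delta^*)/w_{a+1}\le k^{-10}$. The density of $\M$, multiplied by $s$, equals $r+(s-2)/t$ in case $(+)$ and $r$ in case $(-)$. So Claim~\ref{cl:compare} reads
\begin{equation}\label{eq:recentre}
\zeta^*\ge\gamma^--\gamma^++Q+2R .
\end{equation}

Now average \eqref{eq:B} over the $s$ choices of the family that receives $x$. On the layer $b$, the average gives the sets with and without $x$ the weights $1/s$ and $1-1/s$, in place of $b/t$ and $1-b/t$. The relative change is $O((|b-a-1|+1)/k)$, which is $o(\omega_b)$ for $b\ne a+1$. We obtain $\gamma^+-\gamma^-\le Q+o(R)+O(\gamma/k)$. With \eqref{eq:recentre}, this gives
\begin{equation}\label{eq:R}
\zeta^*\ge R-O(\gamma/k).
\end{equation}

\begin{claim}\label{cl:exact}
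We have $\gamma\le k^2\zeta^*$.
\end{claim}

\begin{poc}
Suppose not. By \eqref{eq:R}, we have $\gamma>0$ and $R=O(\gamma/k)$. So $s\theta=O(s\gamma/\ell)=o(\gamma)$, and \eqref{eq:recentre} gives $\gamma^-\le\gamma^++o(\gamma)$.

In case $(+)$ we have $t-1=sa+1$. Fix $i$, and let $l=i+1$ modulo $s$. Split $T\setminus\{x\}$ at random into $B_1,\dots,B_s$, where $|B_i|=a+1$ and the other parts have size $a$. If $B_i\in\A_i$, then either $B_l\cup\{x\}\notin\A_l$, or $B_m\notin\D_m$ for some $m\ne i,l$. By Lemma~\ref{lem:K}(i),
\[
\phi_i\le\phi_i\psi_l+\frac{1+o(1)}{s-1}\sqrt{\phi_i\psi_l}+2\theta .
\]
In this case $\gamma^+=(1+o(1))\frac{s-1}s\sum_i\phi_i$ and $\gamma^-=(1+o(1))\frac1s\sum_i\psi_i$.

In case $(-)$ we have $t=s(a+1)$. Split $T\setminus\{x\}$ at random so that $|B_i|=a$ and the other parts have size $a+1$. If $B_i\cup\{x\}\in\A_i$, then $B_l\notin\A_l$ for some $l\ne i$. So
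\[
\phi_i\le\sum_{l\ne i}\Big(\phi_i\psi_l+\frac{1+o(1)}{s-1}\sqrt{\phi_i\psi_l}\Big).
\]
In this case $\gamma^+=\frac1s\sum_i\phi_i$ and $\gamma^-=\frac{s-1}s\sum_i\psi_i$.

In both cases, Claim~\ref{cl:uniform} shows that the terms $\phi_i\psi_l$ contribute $o(\phi_i)$. Summing over $i$ and applying Cauchy--Schwarz, we get
\[
\gamma^+\le\frac{1+o(1)}{\sqrt{s-1}}\sqrt{\gamma^+\gamma^-}+o(\gamma).
\]
As $s\ge3$, this is incompatible with $\gamma^-\le\gamma^++o(\gamma)$ and $\gamma>0$.
\end{poc}

Claim~\ref{cl:exact} gives $D_A\ge\Delta^*$ and $\gamma\le k^{-8}$. By \eqref{eq:R}, $\sum_iu_i(a)\le\theta=O(k^{-8})$. If $y$ is free, then $\M$ misses only a proportion $O(k^{-4})$ of the $(a+1)$-sets through $y$. Since $s\le k$, this is possible only in case $(+)$ with $y=x$, and then $r=1$. This proves the proposition.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
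For $y\ge k$, put $A_y=[k-1]\cup\{y\}$ and $T_y=[n]\setminus A_y$. As $\F_0$ is shifted, $A_k\in\F_0$. We claim that if $y>k$ and $A_y\in\F_0$, then $y$ is free with respect to $A_k$.

Let $B$ be a random $k$-set subject to $|B\cap[k-1]|=q$, $y\in B$ and $k\notin B$. These sets form a proportion $\frac{q+1}k(1-\frac at)\ge\frac1{2k}$ of the $k$-sets that meet $T_y$ in $a$ points. By Proposition~\ref{prop:main} applied to $A_y$, each $\F_i$ with $i\ge1$ misses at most a proportion
\[
u_i(a)+\frac{D-D_{A_y}}{w_a}\le2k^{-7}
\]
of the latter sets. So $\PP(B\notin\F_i)\le4k^{-6}$. Since $B\cap T_k$ is a uniformly random $(a+1)$-subset of $T_k$ through $y$, the point $y$ is free.

Now apply Proposition~\ref{prop:main} to $A_k$. If $r\ne1$, then $A_{k+1}\notin\F_0$, so $|\F_0|=1$ by shiftedness. If $r=1$, then $A_{k+2}\notin\F_0$, so $\F_0\subset\binom{[k+1]}k$. In both cases $D\ge\Delta^*$, and \eqref{eq:values} shows that the total size is at most $M^*$. This contradiction proves the theorem.
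\end{proof}

\section{The threshold in Frankl's conjecture}

\begin{proof}[Proof of Corollary~\ref{cor}]
Fix $s$ and $\ell$, and regard $k=\ell+c$ and $n=sk+\ell$ as functions of $c$. For $c\ge1$, put $\Gamma(c)=\Delta/\eps$. Write $v_j=\PP(Y=j)$ and $\Lambda=\ell/s$. Asymptotic notation now refers to $\ell\to\infty$.

For $c=s-1$ we have $q=r=0$ and $\Delta=sv_0$, so \eqref{eq:cond} says exactly that $M^*\le M(1)$ for this $c$. Hence \eqref{eq:cond} is necessary. Now assume that it holds, so that $\Gamma(s-1)\ge1$. By Theorem~\ref{thm:CKLT} we may assume that $s<4\ell$. As $v_0\le e^{-k/(s+1)}$, it follows that $\Lambda=O(\ln\ell)$.

The case $c=0$ is covered by Lemma~\ref{lem:nested} and Theorem~\ref{thm:rwise}, and the case $c=s-1$ by Theorem~\ref{thm:main}. For every other $c$ it suffices to prove that $\Gamma(c)\ge1+3/k$. Indeed, $\Delta^*\ge(1-1/k)\Delta$ then gives $\Delta^*>\eps+(k+1)/N$, so $M^*<M(1)$.

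If $q\ge\ln^3\ell$, then $\E Y-q\le\Lambda+1=o(\sqrt{k/s})$. So $\Delta\ge\PP(Y\le q)=1/2-o(1)$, and $\Gamma(c)\to\infty$.

Now let $q<\ln^3\ell$. By \eqref{eq:hyp} and the identity
\begin{equation}\label{eq:v0}
\ln v_0=\sum_{i=0}^{k-1}\ln\Big(1-\frac k{n-i}\Big),
\end{equation}
we have $v_j=(1+o(1))e^{-k/s}(k/s)^j/j!$ for $j\le q$. Here $\Lambda+q\le k/s\le\Lambda+q+1$. In particular,
\begin{equation}\label{eq:Gamma}
\Gamma(s-1)=(1+o(1))\,s(\ell+s)e^{-\Lambda-1}.
\end{equation}
Thus $H:=s\ell e^{-\Lambda}=\Omega(1)$. If $q=0$, then $\Gamma(c)\ge nv_0=\Omega(H)$. If $q\ge1$, then $\Delta\ge sv_{q-1}$, and Stirling's formula gives
\[
\Gamma(c)=\Omega\big(H(1+\Lambda/q)^{q-1}q^{-3/2}\big).
\]
If $\Lambda\le\ln\ell$, then $H\ge s$, and these bounds tend to infinity. The second bound also tends to infinity if $\Lambda>\ln\ell$ and $q\ge2$. Indeed, it is $\Omega(\Lambda)$ for $2\le q\le7$, and $\Omega(\Lambda^6/\Lambda^{4.5})$ for $7<q<\ln^3\ell$.

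There remains the case $\Lambda>\ln\ell$ and $q\le1$. Increasing $c$ by one changes each term of \eqref{eq:v0} by $O(1/(s^2k))$, and adds a term $-1/s+O(1/s^2)$. So it multiplies $nv_0$ by $e^{-(1+o(1))/s}$. For $c<s-1$ we get
\[
\Gamma(c)=\frac{c+1}c\,nv_0\ge\Big(1+\frac1{2s}\Big)\Gamma(s-1).
\]
For $c=s-1+j$ with $1\le j\le s$, we have $\Delta=sv_0+jv_1\ge(s+j\Lambda)v_0$. Hence
\[
\Gamma(c)\ge\Big(1+\frac{j\Lambda}s\Big)e^{-4j/s}\,\Gamma(s-1)\ge\Big(1+\frac js\Big)\Gamma(s-1).
\]
Both bounds exceed $1+3/k$, because $k/s\to\infty$. So \eqref{eq:cond} is sufficient.

Finally, \eqref{eq:cond} holds for $s\ge4\ell$, and it fails unless $\Lambda=O(\ln\ell)$. In the remaining range it says that the expression in \eqref{eq:Gamma} is at least $1+o(1)$. The transition therefore occurs at $\Lambda+\ln\Lambda=2\ln\ell-1+o(1)$, that is, at $\Lambda=2\ln\ell-\ln\ln\ell-\ln(2e)+o(1)$.
\end{proof}

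\section{Concluding remarks}

The collections attaining $M^*$ need not be isomorphic. Suppose that $s$ divides $n-k$, and fix a point $x\in T=[n]\setminus[k]$. Take $\F_0=\{[k]\}$, and let each other family consist of the $k$-sets $B$ with $|B\cap T|+1_{x\in B}\le(n-k)/s$. This collection is cross-union and has total size $M(n-k)$.

We have not computed $k_0$, so a finite number of cases with $k<k_0$ and $s<4\ell$ remain open. For these, other values of $m$ in Example~\ref{ex} may matter.

\begin{question}
Is the maximum total size of non-empty cross-union families equal to $\max_{1\le m\le n-k}M(m)$ for all $k$, all $s\ge2$ and all $1\le\ell\le k$?
\end{question}

\end{document}
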